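\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}

\begin{document}

\title{Doubled Disks and Legendrian Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth, Hayden, Kang, and Park proved that positive Whitehead doubling preserves the difference between slice disks with distinct knot Floer invariants. We give a short proof that uses neither bordered Floer homology nor any Heegaard diagram. A Legendrian representative of the axis of the pattern determines a sutured cobordism from the exterior of the satellite to the exterior of the companion. By functoriality alone, its induced map sends the invariant of a doubled disk to the invariant of the original disk.
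\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern}, that is, a knot $P$ in the solid torus, can be tied along any knot $K\subset S^3$ to form a satellite $P(K)$. It can equally well be tied along a concordance. If the pattern is unknotted in $S^3$, this turns each slice disk $D$ for $K$ into a slice disk $P(D)$ for $P(K)$, and one may ask how much of $D$ can be recovered from $P(D)$.

\subsection{Satellite operators}

Let $\Wh$ be the positive untwisted Whitehead pattern. Topologically, doubling forgets the disk: by a theorem of Conway and Powell \cite{CP}, the doubles of any two slice disks for $K$ are topologically isotopic rel boundary \cite[\S2]{GHKP}. Guth, Hayden, Kang, and Park conjectured that smoothly it forgets nothing. Their main theorem verifies this at the level of the Juh\'asz--Marengon invariant $t_D\in\HFKh(S^3,K)$ \cite{JM}. It is the second sentence of the following statement.

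\begin{mainthm}\label{thm:main}
For every knot $K\subset S^3$ there is a linear map
\[
r_K\colon \HFKh(S^3,\Wh(K))\to\HFKh(S^3,K)
\]
such that $r_K(t_{\Wh(D)})=t_D$ for every slice disk $D$ of $K$. In particular, any two slice disks $D_1,D_2$ of $K$ with $t_{D_1}\neq t_{D_2}$ satisfy $t_{\Wh(D_1)}\neq t_{\Wh(D_2)}$.
\end{mainthm}

The proof has three steps. A contact structure on the exterior of the pattern defines a cobordism from the exterior of $\Wh(K)$ to that of $K$, and hence a map $r_K$. This cobordism slides past the exterior of any concordance, which reduces the theorem to the claim that $r_U\neq0$ for the unknot $U$. Finally, we choose the contact structure so that $r_U$ is a factor of the map induced by a product cobordism between two balls.

We use only two properties of the pattern: the Whitehead link is symmetric, and the positive clasp has a front with Thurston--Bennequin number one. Proposition~\ref{prop:key} gives the general criterion, which also covers positive $(p,1)$-cables.

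\subsection{Earlier work}

The proof in \cite{GHKP} combines the bordered pairing theorem \cite{LOT}, Guth's extension of it to concordance maps \cite{Guth}, Levine's computation of the $\mathcal A_\infty$-module of the pattern \cite{Levine}, and an argument that a certain term in a box tensor product cannot cancel. Guth and Kang \cite{GK} have since developed the bordered method into a general formula for satellite concordance maps. None of these results is used here. Our Floer theoretic input is the functoriality of the maps that define $t_D$, together with the fact that the ball and the unknot have one-dimensional Floer homology.

The ingredients have precedents. The map $r_K$ is the transpose of a Honda--Kazez--Mati\'c gluing map \cite{HKMglue}, and our ramp cobordisms are Juh\'asz's boundary cobordisms \cite{Jcob} turned upside down. Lemma~\ref{lem:nonzero} is a version of the nonvanishing of the contact class for submanifolds of the standard sphere \cite{HKMclass,HKMglue}. Lemma~\ref{lem:slide} is an instance of the principle, from \cite{Jcob}, that gluing maps commute with four-dimensional handle maps; it takes the place of Guth's theorem. Legendrian Whitehead doubles were used by Akbulut and Matveyev \cite{AM}, after related work of Rudolph \cite{Rudolph}. What appears to be new is the choice of contact structure, which makes the \emph{axis} Legendrian in the exterior of the pattern, and its use to recover $t_D$. The other results of \cite{GHKP}, such as those on Levine's generalized doubles and on stabilization distance, are not treated here.

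\subsection{Conventions}

Coefficients are in $\F=\F_2$, and $I=[0,1]$. We write $\nu(\,\cdot\,)$ for an open tubular neighborhood, $\bar\nu(\,\cdot\,)$ for its closure, and $E_K=S^3\setminus\nu K$. Surfaces are smooth, boundaries are oriented with the outward normal first, and contact structures are positive and cooriented.

\section{Preliminaries}

\subsection{Satellite disks}

Let $V=S^1\times D^2$ and let $P\subset\Int V$ be a pattern. Its exterior $X=V\setminus\nu P$ has two boundary tori, $T=\partial V$ and $S=\partial\bar\nu P$. For each knot $K$, fix a $0$-framed identification $\bar\nu K\cong V$. Then
\[
E_{P(K)}=E_K\cup_T X.
\]

Removing a small ball centered on a slice disk $D$ of $K$ leaves a concordance $C\subset I\times S^3$ from $U$ to $K$. Concordances preserve the $0$-framing, so the identifications at the two ends extend to $\bar\nu C\cong I\times V$. The satellite concordance $P(C)$ is the image of $I\times P$. Writing $W_C$ for the exterior of $C$, we have
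\begin{equation}\label{eq:exterior}
W_{P(C)}=W_C\cup_{I\times T}(I\times X).
\end{equation}
We call $P$ \emph{unknotted} if $P(U)$ is an unknot. In that case $P(D)$ is $P(C)$ capped off with the standard disk.

\subsection{Legendrian patterns}\label{sec:legendrian}

Give $V=\{(x,y,z)\in \R/\mathbb Z\times\R^2 : y^2+z^2\le1\}$ the contact structure $\xi_V=\ker(dz-y\,dx)$. The contact vector field $y\partial_y+z\partial_z$ shows that $\partial V$ is convex, with dividing set the two longitudes $\{z=0\}$. We use two standard facts; see \cite{Geiges,EV}.
\begin{enumerate}
\item[(L1)] Every Legendrian knot has a \emph{standard neighborhood}, which is contactomorphic to $(V,\xi_V)$ and whose dividing curves give the contact framing. In particular, $(V,\xi_V)$ embeds in the standard contact $\R^3$.
\item[(L2)] Regard $V$ as $\bar\nu U\subset S^3$. The contact framing of a Legendrian knot in $V$, measured against its Seifert framing in $S^3$, is computed from its front by $\tb=\text{writhe}-\frac12\#\{\text{cusps}\}$. Stabilization lowers $\tb$ by one and preserves the smooth isotopy class.
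\end{enumerate}

\begin{defn}\label{def:axis}
Let $P$ be unknotted. Its \emph{axis} $A$ is the core of the solid torus $E_U\subset E_{P(U)}$. Since $E_{P(U)}$ is itself an unknotted solid torus, there is an orientation-preserving diffeomorphism $\sigma$ of $S^3$ taking it to $V=\bar\nu U$. We call $\sigma(A)\subset V$ an \emph{axis pattern} of $P$.
\end{defn}

If an isotopy of $S^3$ exchanges the two components of $P(U)\cup A$, then $P$ is an axis pattern of itself.

\section{Floer theoretic background}

\subsection{Sutured cobordisms}

All sutured manifolds below are balanced, and we suppress the sutures from the notation. Following \cite[\S2]{Jcob}, a \emph{cobordism} from $M_0$ to $M_1$ is a compact oriented $4$-manifold $W$ with
\[
\partial W=-M_0\cup Z\cup M_1,
\]
together with a contact structure on $Z$ for which $\partial Z$ is convex and divided by the sutures of $M_0$ and $M_1$. We call $Z$ the \emph{wall}. Two cobordisms are \emph{equivalent}, written $\simeq$, if they differ by an orientation-preserving diffeomorphism fixing $M_0\cup M_1$ and a deformation through such contact structures. The \emph{trivial} cobordism is $I\times M$ with an $I$-invariant contact structure on $I\times\partial M$.

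\begin{thm}[{Juh\'asz \cite[Theorem 11.12]{Jcob}}]\label{thm:functor}
A cobordism $W$ from $M_0$ to $M_1$ induces a linear map $F_W\colon\SFH(M_0)\to\SFH(M_1)$ depending only on its equivalence class. Trivial cobordisms induce the identity, and $F_{W'\circ W}=F_{W'}\circ F_W$.
\end{thm}

\subsection{Knot Floer homology and disk maps}

A ball with one suture has $\SFH\cong\F$, and a knot exterior with two meridional sutures has $\SFH(E_K)=\HFKh(S^3,K)$ \cite[\S9]{Jsut}. For an unknot this group is $\F$, and we call its nonzero element $1$. We fix two oppositely oriented meridians of $V$ on $T$, and two of $P$ on $S$, as the sutures of all the manifolds $E_K$ and $E_{P(K)}$.

With the $I$-invariant contact structure on its wall $I\times T$, the exterior $W_C$ is a cobordism from $E_U$ to $E_K$. This is the cobordism associated to $C$ decorated with two parallel arcs. Likewise $W_{P(C)}$ is a cobordism from $E_{P(U)}$ to $E_{P(K)}$. By the definition of the disk invariant \cite{JM}, which does not depend on the choice of arcs,
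\begin{equation}\label{eq:tD}
t_D=F_{W_C}(1)\qquad\text{and}\qquad t_{P(D)}=F_{W_{P(C)}}(1).
\end{equation}
In \cite{GHKP} these classes are described using Zemke's cobordism maps \cite{Zemke}. The two constructions agree by \cite[Theorem 1.4]{JZ}.

\section{Disk maps and Legendrian axes}

Theorem~\ref{thm:main} will follow from this criterion.

\begin{prop}\label{prop:key}
Let $P$ be an unknotted pattern, and suppose that an axis pattern of $P$ has a Legendrian representative in $(V,\xi_V)$ with $\tb\ge0$. Then for every knot $K$ there is a linear map $r_K\colon\HFKh(S^3,P(K))\to\HFKh(S^3,K)$ such that $r_K(t_{P(D)})=t_D$ for every slice disk $D$ of $K$.
\end{prop}

\subsection{Ramp cobordisms}

Let $M\subset\Int N$ be sutured manifolds. Suppose that $Q=N\setminus\Int M$ carries a contact structure $\xi$ for which $\partial Q$ is convex and divided by the sutures of $M$ and $N$. Choose a smooth function $h\colon Q\to I$ with $h^{-1}(0)=\partial N$, $h^{-1}(1)=\partial M$, and no critical points on $\partial Q$. Extend it by $1$ over $M$. The \emph{ramp} is the region under its graph:
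\[
R(N,M)=\{(t,q)\in I\times N : t\le h(q)\}.
\]
It has bottom $N$ and top $M$, and its wall is the graph of $h|_Q$, which we identify with $(Q,\xi)$. The outward normal to the wall points upward, so this identification preserves orientation. Thus $R(N,M)$ is a cobordism from $N$ to $M$. The allowed functions $h$ form a convex set, so its equivalence class does not depend on $h$. Denote the induced map by
\[
r(N,M)\colon\SFH(N)\to\SFH(M).
\]

\begin{lemma}[Nonvanishing lemma]\label{lem:nonzero}
Let $M\subset\Int N$ be nonempty compact domains in the standard contact $\R^3$ with convex boundaries, sutured by their dividing sets. Then $r(N,M)\neq0$.
\end{lemma}

\begin{proof}
Write the contact structure as $\ker(dz+x\,dy-y\,dx)$. It is homogeneous, so we may assume that $0\in\Int M$. The contact vector field $v=x\partial_x+y\partial_y+2z\partial_z$ is transverse to each round sphere about $0$, with dividing set the equator. Let $B\subset\Int M$ be a small round ball about $0$. Flowing along $v$ for a long time carries $B$ to a ball $B'$ with $N\subset \Int B'$.

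Stack the three ramps associated to $B'\supset N\supset M\supset B$. The result is the region under the sum of their height functions, each extended by zero. After rescaling $t$ and smoothing the creases in the wall, this is a ramp for $B'\supset B$. By Theorem~\ref{thm:functor},
\begin{equation}\label{eq:factor}
r(B',B)=r(M,B)\circ r(N,M)\circ r(B',N).
\end{equation}

On the other hand, the flow of $v$ identifies $B'\setminus\Int B$ with $I\times S^2$ carrying an $I$-invariant contact structure. Take $h$ to be the $I$-coordinate, directed inward. The horizontal slices of $R(B',B)$ are then the images of $B$ under the flow. So the flow identifies $R(B',B)$ with the trivial cobordism of $B$, with its incoming end reparametrized. Such a cobordism is invertible. Hence $r(B',B)\colon\F\to\F$ is an isomorphism, and no factor in \eqref{eq:factor} is zero.
\end{proof}

Now suppose that a pattern exterior $X$ carries a contact structure $\xi$ for which $S$ and $T$ are convex and divided by their sutures. Since $E_{P(K)}=E_K\cup X$, this one contact structure defines a ramp
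\[
R_K=R(E_{P(K)},E_K)
\]
for every knot $K$. Write $r_K$ for its induced map.

\begin{lemma}[Sliding lemma]\label{lem:slide}
For every concordance $C$ from $U$ to $K$,
\[
r_K\circ F_{W_{P(C)}}=F_{W_C}\circ r_U.
\]
\end{lemma}

\begin{proof}
Attach trivial cobordisms at both ends, so that the interval in \eqref{eq:exterior} becomes $[0,5]$ and $W_C$ is a product over $[0,2]$ and over $[3,5]$. Fix a height function $h\colon X\to I$ as above. For $0<s<4$, put
\[
Y_s=W_C\cup\{(t,q)\in[0,5]\times X : t\le s+h(q)\}\ \subset\ W_{P(C)}.
\]
This is a cobordism from $E_{P(U)}$ to $E_K$. Its wall consists of the graph of $s+h$, which carries $\xi$, and the two invariant collars $[0,s]\times S$ and $[s+1,5]\times T$. As usual, we smooth the corners between them.

When $s=1/2$, the graph lies below height $2$. Cutting at that height gives $Y_{1/2}\simeq W_C\circ R_U$. When $s=7/2$, the graph lies above height $3$, and cutting there gives $Y_{7/2}\simeq R_K\circ W_{P(C)}$.

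It remains to slide the graph from one position to the other. Choose an isotopy $f_u$ of $[0,5]$, for $0\le u\le3$, that starts at the identity, is fixed near the endpoints, and is translation by $u$ near $[1/2,3/2]$. Apply it to the first factor of $[0,5]\times X$, and damp it out across a collar of $[0,5]\times T$ in $W_C$. This gives diffeomorphisms $Y_{1/2}\to Y_{1/2+u}$ that are the identity near both ends. They pull the contact structures on the walls back to a path of contact structures on the wall of $Y_{1/2}$, all with the same convex boundary. Hence $Y_{1/2}\simeq Y_{7/2}$, and Theorem~\ref{thm:functor} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Stabilize the given Legendrian knot until $\tb=0$, and isotope the diffeomorphism $\sigma$ of Definition~\ref{def:axis} so that $\sigma(A)$ is this knot. Let $\eta=\sigma^*\xi_V$, a contact structure on $E_{P(U)}=E_U\cup_T X$. We check the dividing sets on $S$ and $T$.

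The dividing curves of $\partial V$ bound disks in the complementary solid torus. Hence $S=\partial E_{P(U)}$ is convex, and its two dividing curves bound disks in $\bar\nu P(U)$. They are meridians of $P$.

The axis $A$ is Legendrian for $\eta$. Since $\sigma$ preserves Seifert framings, the contact framing of $A$ is its Seifert framing. By (L1) and uniqueness of tubular neighborhoods, we may isotope $\eta$ so that $E_U$ is a standard neighborhood of $A$. Then $T=\partial E_U$ is convex, and its two dividing curves are Seifert longitudes of $A$. They are meridians of $U$.

A further isotopy, supported near $S\cup T$ and preserving these tori, makes the oriented dividing sets equal to the chosen sutures. Use $\xi=\eta|_X$ to define the maps $r_K$.

By (L1), $(E_{P(U)},\eta)\cong(V,\xi_V)$ embeds in the standard contact $\R^3$. So Lemma~\ref{lem:nonzero} applies to $E_U\subset E_{P(U)}$ and shows that $r_U\colon\F\to\F$ is nonzero. That is, $r_U(1)=1$. For any slice disk $D$ of $K$, equation \eqref{eq:tD} and Lemma~\ref{lem:slide} now give
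\[
r_K(t_{P(D)})=r_K\big(F_{W_{P(C)}}(1)\big)=F_{W_C}\big(r_U(1)\big)=t_D.\qedhere
\]
\end{proof}

\subsection{Doubles and cables}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The link $\Wh(U)\cup A$ is the Whitehead link, whose components can be exchanged by an isotopy of $S^3$ \cite{Rolfsen}. So $\Wh$ is an axis pattern of itself.

To draw a front for it, take the eye-shaped front of the Legendrian unknot and stretch it until it wraps around $S^1=\R/\mathbb Z$ and its tips overlap. Explicitly, for small $\varepsilon>0$, take
\[
z=\pm\varepsilon\big(x(\tfrac32-x)\big)^{3/2},\qquad 0\le x\le\tfrac32 .
\]
There are two cusps and two crossings, both crossings lying over $x=\frac14$. At each crossing the two strands point in the same horizontal direction, so both crossings are positive. They form the positive clasp of the untwisted Whitehead pattern. By (L2), $\tb=2-1=1$, and Proposition~\ref{prop:key} applies.
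\end{proof}

\begin{example}
For $p\ge1$, the $(p,1)$-cable pattern and its axis form the torus link $T(2,2p)$, whose components can also be exchanged. The pattern is the closure of a positive braid with $p-1$ crossings, so it has a front without cusps and with $\tb=p-1\ge0$. Thus $t_{D_{p,1}}$ determines $t_D$, as was also shown in \cite{GHKP}.

The hypothesis on $\tb$ cannot be dropped. The $(2,-1)$-cable pattern has maximal Thurston--Bennequin number $-2$ \cite{EV}, and the knot $m(9_{46})$ has two slice disks with distinct invariants whose $(2,-1)$-cables have the same invariant \cite[\S4]{GHKP}.
\end{example}

\begin{remark}
The argument applies to any functor on sutured cobordisms that assigns free modules of rank one to the ball and to the unknot exterior, with the conclusion holding up to a unit. Li \cite{Li} has constructed such functors, themselves defined up to units, for sutured monopole and instanton homology. By contrast, Dai, Mallick, and Taniguchi \cite{DMT} point out that the bordered argument has no instanton counterpart at present.
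\end{remark}

\begin{thebibliography}{GHKP23}

\bibitem[AM97]{AM}
S.~Akbulut and R.~Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.

\bibitem[CP21]{CP}
A.~Conway and M.~Powell, \emph{Characterisation of homotopy ribbon discs}, Adv. Math. \textbf{391} (2021), Paper No. 107960.

\bibitem[DMT26]{DMT}
I.~Dai, A.~Mallick, and M.~Taniguchi, \emph{Exotic disks and singular instanton Floer homology}, arXiv:2606.05819 (2026).

\bibitem[EV18]{EV}
J.~Etnyre and V.~V\'ertesi, \emph{Legendrian satellites}, Int. Math. Res. Not. (2018), 7241--7304.

\bibitem[Gei08]{Geiges}
H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[GHKP23]{GHKP}
G.~Guth, K.~Hayden, S.~Kang, and J.~Park, \emph{Doubled disks and satellite surfaces}, arXiv:2310.19713 (2023).

\bibitem[GK26]{GK}
G.~Guth and S.~Kang, \emph{Satellites and telescopes: a concordance formula for bordered Floer homology}, arXiv:2606.16120 (2026).

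\bibitem[Gut22]{Guth}
G.~Guth, \emph{For exotic surfaces with boundary, one stabilization is not enough}, arXiv:2207.11847 (2022).

\bibitem[HKM08]{HKMglue}
K.~Honda, W.~Kazez, and G.~Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431 (2008).

\bibitem[HKM09]{HKMclass}
K.~Honda, W.~Kazez, and G.~Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009), 637--676.

\bibitem[JM16]{JM}
A.~Juh\'asz and M.~Marengon, \emph{Concordance maps in knot Floer homology}, Geom. Topol. \textbf{20} (2016), 3623--3673.

\bibitem[Juh06]{Jsut}
A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem[Juh16]{Jcob}
A.~Juh\'asz, \emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology}, Adv. Math. \textbf{299} (2016), 940--1038.

\bibitem[JZ20]{JZ}
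A.~Juh\'asz and I.~Zemke, \emph{Contact handles, duality, and sutured Floer homology}, Geom. Topol. \textbf{24} (2020), 179--307.

\bibitem[Lev12]{Levine}
A.~S. Levine, \emph{Knot doubling operators and bordered Heegaard Floer homology}, J. Topol. \textbf{5} (2012), 651--712.

\bibitem[Li18]{Li}
Z.~Li, \emph{Gluing maps and cobordism maps for sutured monopole Floer homology}, arXiv:1810.13071 (2018).

\bibitem[LOT18]{LOT}
R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[Rol76]{Rolfsen}
D.~Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem[Rud95]{Rudolph}
L.~Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. \textbf{119} (1995), 155--163.

\bibitem[Zem19]{Zemke}
I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019), 94--220.

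\end{thebibliography}

\end{document}
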